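\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\bD{\mathbb{D}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cD{\mathcal{D}}
\def\ve{\varepsilon}
\def\one{\mathbf{1}}
\def\bI{\mathbf{I}}
\def\To{\longrightarrow}
\def\fdd{\stackrel{f.d.d.}{\To}}
\def\indistes{\stackrel{*}{\To}_{\cD}}
\DeclareMathOperator{\med}{med}

\begin{document}

\title{L\'evy's Inequality and Functional Convergence\\
of Associated Sums without Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove L\'evy's maximal inequality for arbitrary associated
random variables indexed by $\bZ^d$, with no assumption on moments, tails,
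stationarity or decay of dependence. It follows that a series of associated
variables which converges in distribution converges almost surely. It also
follows that, for stationary associated arrays, finite-dimensional convergence
of the partial sum process always implies convergence in $\bD[0,1]$ with
Jakubowski's $S$-topology. Convergence in Skorokhod's $M_1$-topology can fail,
and we prove it under a sharp condition on the jumps of the limit. For
$1<\alpha\le2$, an $\alpha$-stable limit theorem for the sums of a stationary
associated sequence, with norming constants regularly varying of index
$1/\alpha$, implies its functional version. The proofs rest on an inequality
valid for every random vector, which bounds the maximum and the oscillations
of the centered partial sums by the concentration of $\ell^1$-Lipschitz
functions.
\end{abstract}

\noindent {\em MSC 2020 subject classification:} Primary 60F17, 60E15;
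secondary 60G52, 60G60

\section{Introduction}

The pathwise theory of sums of independent random variables goes back to
Kolmogorov and L\'evy \cite{levy}. Its basic tool is L\'evy's inequality:
after centering, the largest of the partial sums $S_1,\ldots,S_n$ is unlikely
to be much larger than the last one. For i.i.d.\ summands no centering is
needed (see \cite{MS}), and
\begin{equation}\label{levy-ineq}
P\Big(\max_{k\le n}|S_k|>Kx\Big)\le K\,P(|S_n|>x),\qquad x\ge0,
\end{equation}
with a universal constant $K$. This inequality involves no moments, and three
classical theorems owe their generality to that fact. A series of independent
variables which converges in law converges a.s. A stochastically continuous
process with independent increments has a c\`adl\`ag modification. Finally,
by Skorokhod's theorem \cite{sk57}, a limit theorem
\begin{equation}\label{LT}
a_n^{-1}S_n\To_{\cD}\zeta
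\end{equation}
for i.i.d.\ summands brings with it the functional limit theorem
\begin{equation}\label{FLT}
a_n^{-1}S_{[n\cdot]}\To_{\cD}L(\cdot)\quad\mbox{in }\bD[0,1],
\end{equation}
where $L$ is a L\'evy process.

The purpose of this article is to extend this theory to positive dependence.
A random vector $X$ is {\em associated} \cite{EPW} if
${\rm Cov}(f(X),g(X))\ge0$ for all bounded measurable functions $f,g$ which
are non-decreasing in each coordinate. An infinite family is associated if
its finite subfamilies are. Examples are linear sequences with non-negative
coefficients, stochastically monotone Markov chains, positively correlated
Gaussian fields and the FKG systems of statistical mechanics. The classical
proof of L\'evy's inequality uses the independence of the future from a first
passage time, and does not apply to them.

When moments exist, there are good substitutes. Newman \cite{N80} proved the
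central limit theorem for stationary associated fields with summable
covariances. Newman and Wright \cite{NW81,NW82} obtained inequalities of
Kolmogorov and Doob type, and the invariance principle in dimensions one and
two. Higher dimensions were treated in \cite{BK} under stronger conditions,
and the one-dimensional invariance principle was recently extended to
demimartingales in \cite{FL}.

For heavy tails, limit theorems of the form (\ref{LT}) were proved in
\cite{DJ,J19}. Avram and Taqqu \cite{AT} found that (\ref{FLT}) fails in the
$J_1$-topology even for finite moving averages, while it holds in the
$M_1$-topology for a class of linear sequences with non-negative coefficients.
Functional limit theorems under regular variation and mixing conditions can be
found in \cite{BKS,BPS}.

The work closest to ours is that of Louhichi and Rio \cite{LR}. Using an
inequality of Ottaviani type, they proved that for a stationary associated
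sequence, finite-dimensional convergence to a c\`adl\`ag process $Y$ implies
$M_1$-convergence. They require that the norming constants vary regularly with
index $1/\beta$, that the centering constants satisfy a regularity condition,
and that
\begin{equation}\label{LR-cond}
P(|Y(t)|\ge x)=o(x^{-\beta/2})\quad\mbox{as }x\to\infty .
\end{equation}
Balan, Jakubowski and Louhichi \cite{BJL12,BJL16} applied this theorem to the
positive and negative parts of a linear filter. In this way they obtained
convergence of linear sequences with coefficients of both signs in the
$S$-topology of \cite{J97}. These results raise the question of what follows
from association alone.

Our first result (Theorem \ref{th-levy}) is that L\'evy's inequality does.
It holds for every associated family indexed by a box of $\bZ^d$, with a
constant depending only on $d$, and it controls the number of oscillations as
well as the maximum. For stationary sequences it gives exactly
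(\ref{levy-ineq}). The first two of the classical theorems above then hold for
associated variables without any change (Corollary \ref{cor-series} and Remark
\ref{rem-cadlag}).

Our second group of results concerns Skorokhod's theorem. For triangular
arrays with stationary associated rows, finite-dimensional convergence implies
$S$-convergence with no further hypothesis (Theorem \ref{th-S}). The
$S$-topology cannot be replaced here by any of Skorokhod's four topologies
(Example \ref{ex-counter}). We do obtain $M_1$-convergence, and a
multiparameter analogue, under a condition on the jumps of the limit (Theorem
\ref{th-M1}). This contains the theorem of Louhichi and Rio, and Example
\ref{ex-counter} shows that $o$ cannot be replaced by $O$ in (\ref{LR-cond}).
Both theorems extend to non-stationary arrays under Skorokhod's condition of
stochastic equicontinuity. Lastly, for $\alpha$-stable limits with
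$1<\alpha\le2$ and $a_n$ regularly varying of index $1/\alpha$, we prove that
(\ref{LT}) by itself implies (\ref{FLT}) in the $M_1$-topology (Theorem
\ref{th-stable}).

The proof of the inequality has two parts. Under association, every
$\ell^1$-Lipschitz function is as concentrated as the total sum. This is a
version for probabilities of Newman's device \cite{N80,N84} of making a
Lipschitz function monotone by adding a linear one. The main part is to show
that, for an {\em arbitrary} random vector, such concentration implies a
maximal inequality (Theorem \ref{th-general}). The maximum is itself Lipschitz
and hence concentrated, so the problem is to locate its median. We use
chaining with brackets (cf.\ \cite{Oss}), but no tail bounds are available for
the usual union bound. Instead, we merge maxima two at a time, and after each
merger we use concentration to restore the level of probability. This is
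reminiscent of the argument of Dekking and Host \cite{DH} for branching random
walks. The brackets are supplied by a piercing theorem from combinatorial
geometry.

The article is organized as follows. Section \ref{sec-obs} contains the
inequality for arbitrary random vectors. In Section \ref{sec-results} we prove
the results for associated variables. Section \ref{sec-examples} treats linear
sequences and gives the counterexamples. Three auxiliary lemmas are proved in
the Appendix.

\section{The Observable Diameter}
\label{sec-obs}

In this section we introduce a measure of concentration and show that it
controls the partial sums. No dependence assumption is made.

A {\em box} is a product of $d$ finite intervals of integers, possibly empty.
Fix a non-empty box $T\subset\bZ^d$. The letter $R$ always denotes a box
contained in $T$. For $x\in\bR^T$ and $A\subset T$, write
$$x(A)=\sum_{i\in A}x_i,\qquad x_A=(x_i)_{i\in A},\qquad
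|x|_1=\sum_{i\in T}|x_i|.$$
Lipschitz constants refer to the norm $|\cdot|_1$.

We call boxes {\em separated} if their projections on the first axis are
pairwise disjoint. For $\eta>0$, let $N_\eta(x)$ be the largest number of
separated boxes $R$ with $|x(R)|>\eta$. When $d=1$, this is the number of
$\eta$-oscillations of the path of partial sums, in the sense of \cite{J97}.
Define the norm
$$\|x\|=\max\Big\{N^{-1/2}\sum_{l=1}^N|x(R_l)|\,;\ N\ge1,\
R_1,\ldots,R_N\mbox{ separated}\Big\}.$$
Then $\|x_R\|=\|x1_R\|\le\|x\|$, and
\begin{equation}\label{norms}
\max_R|x(R)|\le\|x\|\le|x|_1,\qquad
s\le\|x\|\le2s,\quad\mbox{where }s=\sup_{\eta>0}\eta\sqrt{N_\eta(x)}.
\end{equation}
For the last inequality, note that the $l$-th largest of the numbers
$|x(R_1)|,\ldots,|x(R_N)|$ is at most $s/\sqrt l$.

For a real random variable $V$, let $\med V$ and $q(V)$ be the least numbers
$a$ with $P(V\le a)\ge1/2$ and $P(V\le a)\ge3/4$, respectively. Note that
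\begin{equation}\label{median}
P(|V-a|\le r)>1/2\quad\mbox{implies}\quad|\med V-a|\le r .
\end{equation}

The following quantity is a variant of Gromov's observable diameter
\cite{Gr}.

\begin{definition}
{\rm For a random vector $X$ and $0\le\theta<1/2$, let $\rho_\theta(X)$ be the
least $r\in[0,\infty]$ such that
$$P(|F(X)-\med F(X)|>r)\le\theta\quad
\mbox{for every real $1$-Lipschitz function }F.$$}
\end{definition}

By (\ref{median}), $\rho_\theta(X)$ is finite for $\theta>0$. It is
non-increasing in $\theta$, and it does not increase when a $1$-Lipschitz map,
such as $x\mapsto x_A$, is applied to $X$.

We first show that only a few parts of a vector can have a large diameter. The
randomization by signs is standard in the theory of random measures (see
\cite{KW}).

\begin{lemma}\label{lem-signs}
Let $Z$ be a random vector in $\bR^T$, let $Z'$ be an independent copy, and
let $0<\theta<1/2$. Let $B_1,\ldots,B_N$ be subsets of $T$ such that no point
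belongs to more than $\kappa$ of them.\\
(i) If $F_j$ is a $1$-Lipschitz function of the coordinates in $B_j$ and
$\Delta_j=F_j(Z)-F_j(Z')$, then
$$P\Big(\sum_j\Delta_j^2>8\kappa^2\rho_\theta(Z)^2\Big)\le24\theta .$$
(ii) If $\rho_\theta(Z_{B_j})>\lambda>0$ for all $j$, then
$N\le32\kappa^2\rho_{\theta/100}(Z)^2/(\theta\lambda^2)$.
\end{lemma}

\noindent{\bf Proof:} (i) For any signs $\ve_j=\pm1$, the function
$\sum\ve_jF_j$ is $\kappa$-Lipschitz. Hence
$P(|\sum\ve_j\Delta_j|>2\kappa\rho_\theta(Z))\le2\theta$. Now choose the signs
independently and uniformly. By the Paley--Zygmund inequality, given $(Z,Z')$,
we have $(\sum\ve_j\Delta_j)^2\ge\frac12\sum\Delta_j^2$ with probability at
least $1/12$. The claim follows by Fubini's theorem.

(ii) Choose $F_j$ as in (i) with $P(|F_j(Z)-\med F_j(Z)|>\lambda)>\theta$.
Since $F_j(Z')$ lies on each (closed) side of the median with probability at
least $1/2$, we have $P(|\Delta_j|>\lambda)>\theta/2$. The number of $j$ with
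$|\Delta_j|>\lambda$ is at most $N$ and has mean greater than $N\theta/2$.
So it exceeds $N\theta/4$ with probability greater than $\theta/4$, and
$$P\Big(\sum_j\Delta_j^2>N\theta\lambda^2/4\Big)>\theta/4>24\,\theta/100 .$$
By (i) at level $\theta/100$, this forces
$N\theta\lambda^2/4\le8\kappa^2\rho_{\theta/100}(Z)^2$. $\Box$

\vspace{3mm}

We will use Alon's form of a theorem of Gy\'arf\'as--Lehel, Tardos and Kaiser.

\begin{theorem}[Theorem 1 of \cite{Alon}]\label{th-alon}
Consider a finite family of non-empty sets, each of which is a union of at
most $p$ closed intervals of the line. If the family has no $\nu+1$ pairwise
disjoint members, then some set of at most $2p^2\nu$ points meets all its
members.
\end{theorem}

The same holds for intervals of integers, as one sees by taking the integer
parts of the points.

For a given vector $Z$, write $\rho(B)=\rho_{1/4}(Z_B)$. This is
non-decreasing in $B$, and $\rho(\emptyset)=0$. If $G_1,G_2$ are functions of
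$Z_B$, then
\begin{eqnarray}
q(G_1\vee G_2)&\le&\big(q(G_1)\vee q(G_2)\big)+\ell\rho(B),\label{rule-max}\\
q(G_1+G_2)&\le&q(G_1)+q(G_2)+\ell\rho(B),\label{rule-sum}
\end{eqnarray}
provided that the function $G$ on the left is $\ell$-Lipschitz. Indeed, the
inequalities $G_1\le q(G_1)$ and $G_2\le q(G_2)$ hold together with
probability at least $1/2$. This bounds $\med G$, and
$q(G)\le\med G+\ell\rho(B)$ by the definition of $\rho(B)$. Applying
(\ref{rule-max}) along a binary tree, we obtain, for $1$-Lipschitz functions
$G_1,\ldots,G_N$ of $Z_B$,
\begin{equation}\label{rule-tree}
q\big(\max_jG_j\big)\le\max_jq(G_j)+(1+\log_2N)\rho(B).
\end{equation}

\begin{proposition}\label{prop-max}
There is a constant $K_1$ depending only on $d$ such that, for every random
vector $Z$ in $\bR^T$ with the same law as $-Z$,
$$q\big(\max_R|Z(R)|\big)\le K_1\,\rho_{1/400}(Z).$$
\end{proposition}

\noindent{\bf Proof:} Fix $r>\rho_{1/400}(Z)$, and set
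$N(\lambda)=(1+2048\,d^4r^2/\lambda^2)^{2d}$ for $\lambda>0$.

{\em Step 1.} We construct at most $N(\lambda)$ pairs $(A_j,D_j)$ of disjoint
subsets of $T$ such that $\rho(D_j)\le\lambda$ for all $j$, and
\begin{equation}\label{bracket}
\mbox{every non-empty box $R$ satisfies $R\setminus D_j=A_j$ for some $j$.}
\end{equation}

Let $T=T_1\times\cdots\times T_d$. Consider the tuples $\bI=(I_1,\ldots,I_d)$
in which $I_k\subset T_k$ is a union of at most two intervals, and put
$$D(\bI)=\{i\in T;\ i_k\in I_k\mbox{ for some }k\}.$$
Call $\bI$ {\em bad} if $\rho(D(\bI))>\lambda$. Place disjoint copies of
$T_1,\ldots,T_d$ on one line, so that a tuple becomes a union of at most $2d$
intervals. If some tuples are pairwise disjoint, then no point of $T$ lies in
more than $d$ of the corresponding sets $D(\bI)$. By Lemma
\ref{lem-signs}(ii), there are at most $128\,d^2r^2/\lambda^2$ pairwise
disjoint bad tuples. By Theorem \ref{th-alon}, we can mark
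$\tau\le1024\,d^4r^2/\lambda^2$ points so that every bad tuple contains a
marked point.

The marked points and the gaps which they leave partition each $T_k$ into at
most $2\tau+1$ cells. Given a non-empty box $R$, record for each $k$ the cells
containing the two endpoints of its $k$-th side. Let $I_k$ be the union of
those recorded cells which are gaps. The tuple $\bI$ contains no marked point,
so $\rho(D(\bI))\le\lambda$. Both $D(\bI)$ and $R\setminus D(\bI)$ are
determined by the record, and there are at most $(2\tau+1)^{2d}\le N(\lambda)$
records. This gives the required pairs.

{\em Step 2.} For $B\subset T$ and $\lambda>0$, define
$$M_B=\max_R|Z(R\cap B)|,\qquad Q(\lambda)=\max\{q(M_B);\ \rho(B)\le\lambda\}.$$
Let $\rho(B)\le\lambda$ and $A\subset B$, and put $a=\med Z(A)$. By symmetry,
each of the events $\{|Z(A)\pm a|\le\lambda\}$ has probability at least $3/4$.
Hence $|a|\le\lambda$, and
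\begin{equation}\label{one-set}
q(|Z(A)|)\le2\lambda .
\end{equation}
Since $T$ contains finitely many boxes, (\ref{rule-tree}) and (\ref{one-set})
show that $Q(\lambda)\to0$ as $\lambda\to0$.

Now take the pairs of Step 1 for $\lambda/2$. By (\ref{bracket}),
$$M_B\le\max_jG_j,\qquad\mbox{where }G_j=|Z(A_j\cap B)|+M_{D_j\cap B}.$$
Each $G_j$ is a $1$-Lipschitz function of $Z_B$, because $A_j$ and $D_j$ are
disjoint. As $\rho(D_j\cap B)\le\lambda/2$, relations (\ref{rule-sum}) and
(\ref{one-set}) give $q(G_j)\le Q(\lambda/2)+3\lambda$. By (\ref{rule-tree}),
$$Q(\lambda)\le Q(\lambda/2)+\big(4+\log_2N(\lambda/2)\big)\lambda .$$
We sum these inequalities over $\lambda=2^{-j}r$, $j\ge0$. Since
$\rho(T)\le r$, we get
$$q(M_T)\le Q(r)\le r\sum_{j\ge0}2^{-j}
\big(4+2d\log_2(1+2^{2j+13}d^4)\big)=:K_1r .$$
It remains to let $r\downarrow\rho_{1/400}(Z)$. $\Box$

\vspace{3mm}

Next we pass from the maximum to the oscillations. In the following proof, $C$
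denotes constants which depend only on $d$.

\begin{proposition}\label{prop-osc}
There is a constant $K_2$ depending only on $d$ such that, for every random
vector $Z$ in $\bR^T$ with the same law as $-Z$,
$$q(\|Z\|)\le K_2\,\rho_{1/40000}(Z).$$
\end{proposition}

\noindent{\bf Proof:} Let $\theta=1/40000$, $r>\rho_\theta(Z)$ and
$0<\eta\le r$. For an interval $I\subset T_1$, let
$T(I)=I\times T_2\times\cdots\times T_d$. Call $I$ bad if
$\rho_{1/400}(Z_{T(I)})>\eta/K_1$. By Lemma \ref{lem-signs}(ii) and Theorem
\ref{th-alon}, we can mark $\tau\le Cr^2/\eta^2$ points of $T_1$ so that every
bad interval contains a marked point. The remaining gaps $I_1,\ldots,I_N$ are
not bad, and $N\le\tau+1\le Cr^2/\eta^2$. Put
$$W_j=\max\sum_l\big(|Z(R_l)|-\eta\big)_+,\qquad G_\eta=\sum_{j=1}^NW_j,$$
where the maximum is over all families of separated boxes in $T(I_j)$. Then
$W_j$ is a $1$-Lipschitz function of $Z_{T(I_j)}$, and $G_\eta$ is a
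$1$-Lipschitz function of $Z$. In a family of separated boxes, all but at most
$\tau$ members lie in one of the sets $T(I_j)$. Therefore
\begin{equation}\label{count}
\eta^2N_{2\eta}(Z)\le Cr^2+\eta G_\eta .
\end{equation}

By Proposition \ref{prop-max}, $P(W_j=0)\ge3/4$. Let $(W_j')$ be computed from
an independent copy of $Z$. By Markov's inequality, given $Z$, with
probability at least $1/2$ we have
$$G_\eta/2\le\sum_jW_j1_{\{W_j'=0\}}\le\sqrt N\Big(\sum_j(W_j-W_j')^2\Big)^{1/2}.$$
Lemma \ref{lem-signs}(i) now gives $P(G_\eta>2\sqrt{8N}\,r)\le48\theta<1/4$.
Hence $q(\eta G_\eta)\le C_0r^2$, where $C_0$ depends only on $d$.

To treat all scales at once, let $\eta_j=2^{-j}r$ and
$\Gamma_{k,m}=\max_{k\le j\le m}\eta_jG_{\eta_j}$. This function is
$\eta_k$-Lipschitz, so (\ref{rule-max}) gives
$$q(\Gamma_{k,m})\le\max\big(C_0r^2,q(\Gamma_{k+1,m})\big)+2^{-k}r^2,
\qquad k<m.$$
Thus $q(\Gamma_{0,m})\le(C_0+2)r^2$ for all $m$. Letting $m\to\infty$ and
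using (\ref{count}) and the monotonicity of $N_\eta$ in $\eta$, we find that,
with probability at least $3/4$,
$$\eta^2N_\eta(Z)\le Cr^2\quad\mbox{for all }\eta\le2r .$$
For $\eta>2r$, we have $\eta^2N_\eta(Z)\le\max_R|Z(R)|^2\,N_{2r}(Z)$. By
Proposition \ref{prop-max} and (\ref{norms}), it follows that
$\med\|Z\|\le Cr$. Finally, $q(\|Z\|)\le\med\|Z\|+r$, since the norm is
$1$-Lipschitz. $\Box$

\vspace{3mm}

We can now prove the inequality on which Section \ref{sec-results} is based.
Put $\theta_0=10^{-5}$. A vector $X$ is {\em stationary} if $X_R$ and
$X_{R+h}$ have the same law whenever both boxes lie in $T$.

\begin{theorem}\label{th-general}
There is a constant $K_0$ depending only on $d$ with the following property.
For every random vector $X$ in $\bR^T$ there is a non-random $c\in\bR^T$ such
that
$$P\big(\|X-c\|>K_0\,\rho_\theta(X)\big)\le\theta\quad
\mbox{for all }0\le\theta\le\theta_0 .$$
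If $X$ is stationary, then $c$ can be chosen with all its coordinates equal.
\end{theorem}

\noindent{\bf Proof:} Let $X'$ be an independent copy of $X$, and let
$M=4K_2\rho_{\theta_0}(X)$. By Lemma \ref{lem-sym} (Appendix) and Proposition
\ref{prop-osc}, $P(\|X-X'\|\le M)\ge3/4$. By Fubini's theorem, there is $c$
with $P(\|X-c\|\le M)\ge3/4$. If $X$ is stationary, Lemma \ref{lem-stat}
allows us to replace $c$ by a vector with equal coordinates, and $M$ by
$(2^{d+2}+1)M$. In both cases the $1$-Lipschitz function $\|X-c\|$ has median
at most $(2^{d+2}+1)M$. It exceeds its median by more than $\rho_\theta(X)$
with probability at most $\theta$, and $\rho_{\theta_0}(X)\le\rho_\theta(X)$.
$\Box$

\begin{remark}
{\rm (i) The exponent $1/2$ in the definition of $\|\cdot\|$ cannot be
lowered. For $n$ independent symmetric signs, $|X|_1=n$ and
$\rho_{\theta_0}(X)=O(\sqrt n)$. When $d=1$, the argument for (\ref{norms})
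shows that $\|x\|$ bounds the $p$-variation norm of the partial sums, up to a
constant, for every $p>2$.

(ii) The theorem turns any concentration inequality for $\ell^1$-Lipschitz
functions into a maximal inequality, whatever the dependence structure.}
\end{remark}

\section{Main Results}
\label{sec-results}

In this section we apply Theorem \ref{th-general} to associated variables.
We use the following facts from \cite{EPW}. Independent variables are
associated, and association is preserved by non-decreasing maps and by
convergence in law. A vector is associated if and only if any two increasing
events are non-negatively correlated. In that case the same holds for two
decreasing events, while an increasing and a decreasing event are
non-positively correlated.

\begin{lemma}\label{lem-assoc}
Let $X=(X_i)_{i\in T}$ be associated, $a\in\bR$ and $x\ge0$. If
$\ve=P(|X(T)-a|>x)<1/8$, then $\rho_{4\ve}(X)\le8x$.
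\end{lemma}

\noindent{\bf Proof:} Let $F$ be $1$-Lipschitz and $S=X(T)$. The variables
$U=(S+F(X))/2$ and $V=(S-F(X))/2$ are non-decreasing functions of $X$. Let
$u,v$ be their medians. By association, $P(S\ge u+v)\ge1/4$ and
$P(S\le u+v)\ge1/4$, so $|u+v-a|\le x$. By association again,
$$\tfrac12P(U>u+2x)\le P(U>u+2x,\ V\ge v)\le P(S>a+x).$$
The lower tail is treated in the same way, so $P(|U-u|>2x)\le2\ve$. The same
bound holds for $V$. Since $F(X)=U-V$, we get
$P(|F(X)-(u-v)|>4x)\le4\ve$. The claim follows from (\ref{median}). $\Box$

\vspace{3mm}

The next theorem is our main result.

\begin{theorem}[L\'evy's inequality]\label{th-levy}
There is a constant $K$ depending only on $d$ such that the following holds
for every box $T\subset\bZ^d$ and every associated vector $X=(X_i)_{i\in T}$.\\
(i) There is a non-random $c\in\bR^T$ such that, for all $a\in\bR$ and $x\ge0$,
$$P(\|X-c\|>Kx)\le K\,P(|X(T)-a|>x).$$
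(ii) For all $a\in\bR$ and $x\ge0$,
$$P\Big(\max_R|X(R)-\med X(R)|>Kx\Big)\le K\,P(|X(T)-a|>x).$$
(iii) If $X$ is stationary, then for all $x\ge0$,
$$P\Big(\max_R|X(R)|>Kx\Big)\le P(\|X\|>Kx)\le K\,P(|X(T)|>x).$$
\end{theorem}

\noindent{\bf Proof:} Take $K=\max(4/\theta_0,16K_0+1)$, and let $c$ be given
by Theorem \ref{th-general}. Put $\ve=P(|X(T)-a|>x)$, with $a=0$ in (iii). If
$4\ve>\theta_0$, there is nothing to prove. Otherwise, Lemma \ref{lem-assoc}
and Theorem \ref{th-general} give
$$P(\|X-c\|>M)\le4\ve,\qquad M=8K_0x .$$
This proves (i). By (\ref{median}), $|\med X(R)-c(R)|\le M$ for every $R$,
which gives (ii). In (iii), the events $\{\|X-c\|\le M\}$ and
$\{|X(T)|\le x\}$ intersect, and the coordinates of $c$ are equal. Hence
$\|c\|\le|c|_1=|c(T)|\le M+x$. $\Box$

\begin{corollary}\label{cor-series}
Let $(X_i)_{i\ge1}$ be associated and $S_n=\sum_{i\le n}X_i$. If $(S_n)$ is
tight, then $S_n-s_n$ converges a.s.\ for some constants $s_n$. If $S_n$
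converges in distribution, then it converges a.s.
\end{corollary}

\noindent{\bf Proof:} Let $(X_i')$ be an independent copy, with partial sums
$S_n'$. The variables $\|(X_i-X_i')_{i\le n}\|$ are non-decreasing in $n$, and
they are tight by Theorem \ref{th-levy}(i). So they are a.s.\ bounded. By
(\ref{norms}), almost surely $(S_n-S_n')$ has finitely many
$\eta$-oscillations for every $\eta$, and hence converges. By Fubini's
theorem, $S_n-s_n\to V$ a.s.\ for some realization $(s_n)$ of $(S_n')$.

If $S_n$ converges in distribution, then $(s_n)$ is bounded, and $V+s$ has the
same law for all limit points $s$ of $(s_n)$. Thus $(s_n)$ converges. $\Box$

\vspace{3mm}

We turn to functional convergence. For each $n$, let $X_n=(X_{n,i})$ be a
random vector indexed by $\{1,\ldots,n\}^d$, which we call the $n$-th row.
Norming and centering constants are included in $X_n$. Put
$$Y_n(t)=\sum_{i\le nt}X_{n,i},\qquad t\in[0,1]^d,$$
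where the order is coordinatewise. We write $\one=(1,\ldots,1)$ and
$|t|=\max_k|t_k|$, and we consider two conditions:
\begin{eqnarray*}
&({\rm B})&\sup_n\rho_\theta(X_n)<\infty\quad\mbox{for all }0<\theta<1/2;\\
&({\rm C})&\lim_{\delta\to0}\limsup_{n\to\infty}\sup_{|t-s|\le\delta}
P(|Y_n(t)-Y_n(s)|>\eta)=0\quad\mbox{for all }\eta>0 .
\end{eqnarray*}
Condition (C) is the one used in \cite{sk57} for independent increments. Some
condition of this kind is needed, because non-random rows are associated. For
stationary associated rows with tight sums, both conditions are automatic.

\begin{lemma}\label{lem-BC}
Suppose that $(Y_n(\one))_n$ is tight.\\
(i) If the rows are associated, then {\rm (B)} holds.\\
(ii) If the rows are stationary and {\rm (B)} holds, then {\rm (C)} holds.
\end{lemma}

\noindent{\bf Proof:} Part (i) follows from Lemma \ref{lem-assoc}. In (ii),
Theorem \ref{th-general} gives vectors $c_n$ with equal coordinates such that
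$(\|X_n-c_n\|)_n$ is tight. The sums of the coordinates of $c_n$ are bounded,
since $(Y_n(\one))_n$ is tight. So $(\|X_n\|)_n$ is tight.

Let $\delta<1/2$. A box $R$ whose first side has at most $2\delta n$ points
has $N=[1/(2\delta)]$ separated translates in $\{1,\ldots,n\}^d$. By
stationarity and (\ref{norms}),
$$P(|X_n(R)|>\eta)\le E\min\big(1,\|X_n\|^2/(N\eta^2)\big).$$
The right-hand side tends to $0$ with $\delta$, uniformly in $n$. The same
argument applies to the other axes. If $|t-s|\le\delta$ and $n\ge1/\delta$,
then $Y_n(t)-Y_n(s)$ is a sum of $d$ terms $\pm X_n(R)$, where each $R$ has a
side with at most $2\delta n$ points. This proves (C). $\Box$

\vspace{3mm}

As in \cite{J97}, the notation $Y_n\indistes Y$ refers to the strong form of
convergence in distribution in $(\bD[0,1],S)$, defined by a.s.\ Skorokhod
representations of subsequences. It implies weak convergence with respect to
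$S$. The only fact about it that we need is the following criterion.

\begin{theorem}[Proposition 3.1 and Theorems 3.4, 3.5 of \cite{J97}]
\label{th-J97}
Let $Y_n$ and $Y$ be c\`adl\`ag processes on $[0,1]$ with $Y_n\fdd Y$. Suppose
that the variables $\sup_t|Y_n(t)|$ are tight and that, for each $\eta>0$, the
numbers of $\eta$-oscillations of $Y_n$ are tight. Then $Y_n\indistes Y$.
\end{theorem}

\begin{theorem}\label{th-S}
Let $d=1$ and $Y_n\fdd Y$. If {\rm (B)} and {\rm (C)} hold, then $Y$ has a
c\`adl\`ag modification, and
$$Y_n\indistes Y\quad\mbox{in }(\bD[0,1],S).$$
In particular, this holds for associated rows which satisfy {\rm (C)}, and for
all stationary associated rows.
\end{theorem}

\noindent{\bf Proof:} By (B) and Theorem \ref{th-general}, there are
non-random $c_n$ such that $(\|X_n-c_n\|)_n$ is tight. Choose $M$ with
$P(\|X_n-c_n\|\le M)\ge3/4$ for all $n$. Fix $\eta>0$. By (C), there is
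$\delta>0$ such that, for large $n$, $P(|X_n(I)|>\eta/2)\le1/4$ for every
interval $I$ with at most $\delta n$ points. Call such intervals short.

For a short interval, $|c_n(I)|\le M+\eta/2$. For large $n$, every interval is
a disjoint union of at most $2/\delta+1$ short ones. So $\max_I|c_n(I)|$ is
bounded in $n$.

Suppose that $|c_n(I)|>\eta$ for $N$ disjoint short intervals. By Markov's
inequality, with probability at least $1/2$ we have $|X_n(I)|\le\eta/2$ for at
least half of them. This event meets $\{\|X_n-c_n\|\le M\}$, and on the
intersection
$$N/2\le N_{\eta/2}(X_n-c_n)\le4M^2/\eta^2 .$$
There are at most $1/\delta$ disjoint intervals which are not short. Hence
$N_\eta(c_n)\le8M^2/\eta^2+1/\delta$ for large $n$. Since
$N_{2\eta}(X_n)\le N_\eta(X_n-c_n)+N_\eta(c_n)$, both tightness conditions of
Theorem \ref{th-J97} hold.

Having more than $k$ $\eta$-oscillations on a given finite set of times is an
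open condition. By the portmanteau theorem, the restriction of $Y$ to the
rationals has a.s.\ finitely many $\eta$-oscillations for every $\eta$. It
therefore has finite one-sided limits. By (C), $Y$ is stochastically
continuous, so the right limits on $[0,1)$, together with $Y(1)$, form a
c\`adl\`ag modification. We conclude by Theorem \ref{th-J97} and Lemma
\ref{lem-BC}. $\Box$

\begin{remark}\label{rem-cadlag}
{\rm Every stochastically continuous process $Y$ on $[0,1]$ whose increments
over disjoint intervals are associated has a c\`adl\`ag modification. To see
this, apply Theorem \ref{th-S} to $X_{n,i}=Y(i/n)-Y((i-1)/n)$.}
\end{remark}

We now consider stronger modes of convergence, in any dimension. Let
$H(a,b,c)$ be the distance from $b$ to the interval with endpoints $a$ and
$c$. For $y:[0,1]^d\to\bR$, put
$$w(y,\delta)=\sup H\big(y(t'),y(t''),y(t''')\big),$$
where $t',t'',t'''$ lie in this order on a segment of length at most $\delta$
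parallel to an axis. For $d=1$, this is Skorokhod's $M_1$-modulus.

Suppose that the rows are associated, that (C) holds and that $Y_n\fdd Y$.
Let $Y_n^k(s)$ and $Y^k(s)$ be the values of $Y_n$ and $Y$ at the point whose
$k$-th coordinate is $s$ and whose other coordinates are $1$. By Theorem
\ref{th-S}, we may take $Y^k$ c\`adl\`ag. Let $p^+_{k,\eta}(I)$ and
$p^-_{k,\eta}(I)$ be the probabilities that $Y^k$ has in $I$ a jump $\ge\eta$
and a jump $\le-\eta$, respectively. With $I_{m,l}=((l-1)/m,l/m]$, our
condition on the limit is
$$({\rm J})\qquad\liminf_{m\to\infty}\sum_{l=1}^m
p^+_{k,\eta}(I_{m,l})\,p^-_{k,\eta}(I_{m,l})=0
\quad\mbox{for all }\eta>0\mbox{ and }k\le d .$$

\begin{theorem}\label{th-M1}
Let the rows be associated, and either stationary or such that {\rm (C)}
holds. If $Y_n\fdd Y$ and $Y$ satisfies {\rm (J)}, then
\begin{equation}\label{modulus}
\lim_{\delta\to0}\limsup_{n\to\infty}P(w(Y_n,\delta)>\eta)=0
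\quad\mbox{for all }\eta>0 .
\end{equation}
Moreover:\\
(i) if $d=1$, then $Y_n\To_{\cD}Y$ in $(\bD[0,1],M_1)$;\\
(ii) $\sup_tY_n(t)$ converges in law to the supremum of $Y$ over the dyadic
points of $[0,1]^d$;\\
(iii) if $Y$ has continuous paths, then $Y_n\To_{\cD}Y$ in the uniform
topology.
\end{theorem}

\noindent{\bf Proof:} By Lemma \ref{lem-BC}, (C) holds in both cases. Fix an
axis $k$. For $s<t$, let
$$B_n(s,t)=\{i;\ ns<i_k\le nt\},\qquad
U_n^{\pm}(s,t)=\max_{R\subset B_n(s,t)}\big(\pm X_n(R)\big).$$
Then $U_n^+$ is a non-decreasing function of $X_n$, and $U_n^-$ is a
non-increasing one.

{\em Step 1.} If $t-s\le\delta$ and $R\subset B_n(s,t)$, then $X_n(R)$ is a
sum of $2^{d-1}$ differences $Y_n(v)-Y_n(u)$ with $|v-u|\le\delta$. By (C),
these sums are uniformly small in probability, and so their medians are
uniformly small. Theorem \ref{th-levy}(ii), applied to the box $B_n(s,t)$ with
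$a=0$, gives
\begin{equation}\label{slab}
\lim_{\delta\to0}\limsup_{n\to\infty}\sup_{t-s\le\delta}
P(U_n^{\pm}(s,t)>\eta)=0\quad\mbox{for all }\eta>0 .
\end{equation}

{\em Step 2.} We use an argument of Ottaviani type, in the spirit of
\cite{NW81,LR}. Fix $\eta>0$ and put $\eta'=\eta/(2d+1)$. By (\ref{slab}), if
$m$ is large, then $P(U_n^\pm(a,b)>\eta')\le1/2$ for all large $n$ and each
interval $(a,b]=I_{m,l}$. Let $E^\pm_{n,l}(\delta)$ be the event that
$U_n^\pm(s,t)>\eta$ for some $[s,t]\subset[a,b]$ with $t-s\le\delta$. We claim
that
\begin{equation}\label{jump}
\lim_{\delta\to0}\limsup_{n\to\infty}P(E_{n,l}^\pm(\delta))
\le2p^\pm_{k,\eta'}(I_{m,l}).
\end{equation}

Let $h=(b-a)/j$ for an integer $j\ge2$, let $\delta\le h$, and let $u$ range
over $a,a+h,\ldots,b-2h$. On $E^+_{n,l}(\delta)$, some box $B_n(u,u+2h)$
contains a box $R$ with $X_n(R)>\eta$. The complement of $R$ in it is a
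disjoint union of at most $2d$ boxes. If in addition $U_n^-(a,b)\le\eta'$,
then
$$Y_n^k(u+2h)-Y_n^k(u)>\eta-2d\eta'=\eta'.$$
Both $E^+_{n,l}(\delta)$ and $\{U_n^-(a,b)\le\eta'\}$ are increasing events.
By association and finite-dimensional convergence,
$$\limsup_{n\to\infty}P(E^+_{n,l}(\delta))\le
2P\Big(\max_u\big(Y^k(u+2h)-Y^k(u)\big)\ge\eta'\Big).$$
A c\`adl\`ag path for which the last event occurs for infinitely many $j$ has
a jump $\ge\eta'$ in $(a,b]$. Letting $\delta\to0$ and then $j\to\infty$, we
obtain (\ref{jump}) for the sign $+$. The other sign follows by considering
$-X_n$.

{\em Step 3.} Suppose that $H(Y_n(t'),Y_n(t''),Y_n(t'''))>\eta$ for three
points on a line parallel to the $k$-th axis. Let $[s,t]$ be the interval
spanned by their $k$-th coordinates, with $t-s\le\delta<1/m$. The two
successive increments have opposite signs and exceed $\eta$ in absolute value.
So both $U_n^+(s,t)$ and $U_n^-(s,t)$ exceed $\eta$.

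Consequently, either $U_n^+(l/m-\delta,l/m+\delta)>\eta$ for some $0<l<m$, or
$E^+_{n,l}(\delta)\cap E^-_{n,l}(\delta)$ occurs for some $l$. For fixed $m$,
the first alternative is negligible by (\ref{slab}). In the second, one event
is increasing and the other is decreasing. By association and (\ref{jump}),
the contribution of the $k$-th axis to the limit in (\ref{modulus}) is at most
$$4\sum_{l=1}^mp^+_{k,\eta'}(I_{m,l})\,p^-_{k,\eta'}(I_{m,l})$$
for every large $m$. Now (J) gives (\ref{modulus}).

{\em Step 4.} Let $d=1$. The suprema of $|Y_n|$ are tight by the proof of
Theorem \ref{th-S}, and (\ref{slab}) controls the oscillations near $0$ and
$1$. Together with (\ref{modulus}) and finite-dimensional convergence, this is
Skorokhod's criterion for $M_1$-convergence (see \cite{sk56}, or Theorems
11.6.6 and 12.12.3 of \cite{Wh}). This proves (i).

For any $d$, consider the grid of mesh $2^{-j}$. Moving one coordinate at a
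time, we see that $Y_n(t)$ lies within $d\,w(Y_n,2^{-j})$ of the interval
spanned by the values of $Y_n$ at the corners of a cell containing $t$. So
$\sup_tY_n(t)$ differs from the maximum over the grid by at most
$d\,w(Y_n,2^{-j})$, and (ii) follows by Theorem 4.2 of \cite{Bill}. Likewise,
$$\sup_{|t-s|\le2^{-j}}|Y_n(t)-Y_n(s)|\le2d\,w(Y_n,2^{-j})+
\max|Y_n(u)-Y_n(v)|,$$
where the maximum is over grid points with $|u-v|\le3\cdot2^{-j}$. If $Y$ is
continuous, the right-hand side tends to $0$ in probability as $n\to\infty$
and then $j\to\infty$. This proves (iii). $\Box$

\begin{remark}\label{rem-J}
{\rm (i) Condition (J) holds if each $Y^k$ is continuous or has jumps of one
sign only. It also holds if, for every $\eta>0$, the number of jumps of $Y^k$
of size $\ge\eta$ has finite mean, as it does for a L\'evy process. Indeed,
the sums $\sum_lp^+_{k,\eta}(I_{m,l})$ are then bounded, while
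$\max_lp^-_{k,\eta}(I_{m,l})\to0$ because $Y^k$ has no fixed discontinuities.

(ii) Let $d=1$ and let the rows be stationary and associated. The increments
of $Y$ then have the same two properties. Theorem \ref{th-levy}(iii), applied
to them on finer and finer grids, gives
$$p^\pm_{1,\eta}(I_{m,l})\le K\,P\big(|Y(1/m)|>\eta/(2K)\big).$$
So (J) holds if $P(|Y(\delta)|>x)=o(\sqrt\delta)$ as $\delta\to0$, for each
$x>0$. In the setting of \cite{LR}, regular variation shows that $Y(\delta)$
has the law of $\delta^{1/\beta}Y(1)+b(\delta)$, where the constants
$b(\delta)$ tend to $0$. Hence (\ref{LR-cond}) implies (J), and Theorem 1 of
\cite{LR} is a special case of Theorem \ref{th-M1}.}
\end{remark}

Our last theorem is the implication from (\ref{LT}) to (\ref{FLT}). Let
$\zeta$ be a centered $\alpha$-stable variable, $1<\alpha\le2$. The
corresponding {\em L\'evy sheet} $L$ on $[0,1]^d$ vanishes on the coordinate
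hyperplanes and has independent increments over disjoint rectangles. The
increment over a rectangle of volume $v$ has the law of $v^{1/\alpha}\zeta$.

\begin{theorem}\label{th-stable}
Let $(X_i)_{i\in\bZ^d}$ be stationary and associated, and let $S_n$ be its sum
over $\{1,\ldots,n\}^d$. Let $a_n$ vary regularly with index $d/\alpha$, where
$1<\alpha\le2$, and suppose that $S_n/a_n\To_{\cD}\zeta$. Then
$$Y_n(t)=\frac1{a_n}\sum_{\one\le i\le nt}X_i\ \fdd\ L(t),$$
and all the conclusions of Theorem \ref{th-M1} hold. In particular, the
convergence holds in $(\bD[0,1],M_1)$ if $d=1$, and in the uniform topology if
$\alpha=2$.
\end{theorem}

\noindent{\bf Proof:} Condition (C) holds by Lemma \ref{lem-BC}. Fix $m$, put
$\ell=[n/m]$, and divide $\{1,\ldots,m\ell\}^d$ into $m^d$ cubes of side
$\ell$. By regular variation, the sum over each cube, divided by $a_n$,
converges in law to $m^{-d/\alpha}\zeta$. The total $S_{m\ell}/a_n$ converges
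in law to $\zeta$.

Let $(V_j)_{j\le m^d}$ be a subsequential limit in law of the vector of these
normalized sums. It is associated and integrable. By strict stability,
$\sum_jV_j$ has the law which it would have if the $V_j$ were independent. By
Lemma \ref{lem-indep}, they are independent.

In view of (C), the values of $Y_n$ on the grid of mesh $1/m$ converge jointly
to those of $L$. Since $m$ is arbitrary, (C) and the stochastic continuity of
$L$ give $Y_n\fdd L$. Each $L^k$ is a L\'evy process, so (J) holds by Remark
\ref{rem-J}(i). $\Box$

\begin{remark}
{\rm No moment or covariance condition is assumed, even for $\alpha=2$. As a
by-product, the central limit theorem of \cite{N80} implies the invariance
principle in every dimension, as shown in \cite{NW81,NW82} for $d\le2$.}
\end{remark}

\section{Examples and Counterexamples}
\label{sec-examples}

In this section we apply Theorem \ref{th-S} to linear sequences, and we test
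the hypotheses of Theorems \ref{th-M1} and \ref{th-stable}.

\begin{example}[Illustration of Theorem \ref{th-S}]
{\rm Let $(\xi_i)_{i\in\bZ}$ be any stationary associated sequence, let
$g:\bR\to\bR$ be $1$-Lipschitz, and let $|c_j|\le\bar c_j$. Put
$$X_i=g\Big(\sum_jc_j\xi_{i-j}\Big),\qquad \bar X_i=\sum_j\bar c_j\xi_{i-j},$$
where both series are assumed to converge a.s. Suppose that
$\gamma_n^{-1}\sum_{i\le n}(\bar X_i-\bar b_n)$ is tight for some constants
$\gamma_n>0$ and $\bar b_n$. Then, for any constants $b_n$, finite-dimensional
convergence of $\gamma_n^{-1}\sum_{i\le nt}(X_i-b_n)$ implies its convergence
in $(\bD[0,1],S)$.

Indeed, the $2n$ variables $(\bar X_i\pm X_i)/(2\gamma_n)$, $i\le n$, are
a.s.\ limits of non-decreasing functions of finitely many $\xi_j$. So they are
associated, and their sum is $\gamma_n^{-1}\sum_{i\le n}\bar X_i$. The
stationary row $((X_i-b_n)/\gamma_n)_{i\le n}$ is their image under a
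$1$-Lipschitz map. Lemma \ref{lem-assoc} gives (B), and Lemma \ref{lem-BC}(ii)
gives (C).

For $g(x)=x$ and i.i.d.\ innovations attracted to a stable law, this is the
passage from finite-dimensional to functional convergence in Theorems 3.9 and
3.10 of \cite{BJL12}. That passage therefore needs neither linearity, nor
independence, nor regular variation.}
\end{example}

\begin{example}[Sharpness of Theorem \ref{th-M1}]\label{ex-counter}
{\rm We construct a stationary associated sequence whose partial sums converge
in the $S$-topology, but in none of Skorokhod's topologies. The idea is to mix
the sequence $\xi_i-\xi_{i-1}$ of \cite{AT}, which is not associated, with two
sequences that restore association.

Let $0<\alpha<1$, let $L$ be an $\alpha$-stable subordinator, and let
$(\xi_i)_{i\ge0}$ be i.i.d.\ copies of $L(1)$. Let $\Lambda$ be independent of
these and have Sibuya's law on $\{1,2,\ldots\}$, given by
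$E(s^\Lambda)=1-\sqrt{1-s}$. Then $P(\Lambda>k)=\binom{2k}{k}4^{-k}$, so
$P(\Lambda>y)\le y^{-1/2}$ for all $y>0$. By a single independent random
choice, define
$$(X_i)_{i\ge1}=\left\{\begin{array}{ll}
(\Lambda^{1/\alpha}\xi_i)_{i\ge1}&\mbox{with probability }3/7,\\
(-\Lambda^{1/\alpha}\xi_i)_{i\ge1}&\mbox{with probability }3/7,\\
(\xi_i-\xi_{i-1})_{i\ge1}&\mbox{with probability }1/7 .
\end{array}\right.$$
This sequence is stationary. We check that it is associated.

Fix $n$. Let $\pi_+,\pi_-,\sigma$ be the laws of $(X_1,\ldots,X_n)$ in the
three cases, and let $\mu=(3\pi_++3\pi_-+\sigma)/7$. Both $\pi_+$ and $\pi_-$
are associated. Write $\xi=(\xi_1,\ldots,\xi_n)$. The vector $k^{1/\alpha}\xi$
has the law of a sum of $k$ independent copies of $\xi$, and this sum
dominates each copy. So, for an increasing Borel set $A\subset\bR^n$,
$$\pi_+(A)\ge1-E\big[(1-P(\xi\in A))^\Lambda\big]=\sqrt{P(\xi\in A)} .$$
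Since $-\xi_{i-1}\le\xi_i-\xi_{i-1}\le\xi_i$, we obtain, for increasing $A$
and decreasing $D$,
\begin{equation}\label{sqrt}
\sigma(A)\le\pi_+(A)^2,\qquad\sigma(D)\le\pi_-(D)^2 .
\end{equation}

Let $A,B$ be increasing Borel sets. If neither contains $0$, then both are
$\pi_-$-null, and (\ref{sqrt}) gives
$$\mu(A)\mu(B)\le\tfrac{16}{49}\,\pi_+(A)\pi_+(B)
\le\tfrac37\,\pi_+(A\cap B)\le\mu(A\cap B).$$
If both contain $0$, the same argument applies to their complements, with
$\pi_-$ in place of $\pi_+$. Finally, let $0\notin A$ and $0\in B$, and put
$D=B^c$. Then $\pi_-(A)=\pi_+(D)=0$, and by (\ref{sqrt}),
$$\mu(A\cap D)\le\tfrac17\sqrt{\sigma(A)\sigma(D)}
\le\tfrac9{49}\,\pi_+(A)\pi_-(D)\le\mu(A)\mu(D).$$
In every case $\mu(A\cap B)\ge\mu(A)\mu(B)$, as required.

Let $Y_n(t)=n^{-1/\alpha}\sum_{i\le nt}X_i$. Then $Y_n\fdd Y$, where $Y$
equals $\Lambda^{1/\alpha}L$, $-\Lambda^{1/\alpha}L$ or $0$ in the three
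cases. By Theorem \ref{th-S}, the convergence holds in the $S$-topology. In
the first two cases the paths are monotone. In the third,
$\sup_tY_n(t)=n^{-1/\alpha}\max_{0\le i\le n}(\xi_i-\xi_0)$ converges in law
to a Fr\'echet variable $\Phi$. Hence, for $x>0$,
$$\lim_{n\to\infty}P\big(\sup_tY_n(t)>x\big)=
P\big(\sup_tY(t)>x\big)+\tfrac17P(\Phi>x).$$
The supremum is continuous in $J_1$, $J_2$, $M_1$ and $M_2$, so $Y_n$ does not
converge to $Y$ in any of them. On the other hand,
$$P(|Y(t)|>x)\le P\big(\Lambda>x^\alpha L(t)^{-\alpha}\big)
\le x^{-\alpha/2}E\big(L(t)^{\alpha/2}\big),$$
and the last moment is finite. Thus (\ref{LR-cond}) holds, for $\beta=\alpha$,
with $O$ in place of $o$. By Remark \ref{rem-J}(ii), the sums in (J) are
bounded. So it is not enough to require in Theorem \ref{th-M1} that these sums
stay bounded.}
\end{example}

\begin{example}[The range of $\alpha$ in Theorem \ref{th-stable}]
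{\rm Let $X_i=\zeta$ for all $i\in\bZ$, where $\zeta$ is a symmetric Cauchy
variable. This sequence is stationary and associated, and $S_n/n=\zeta$. The
functional limit is $t\zeta$, which is not a L\'evy process. So Theorem
\ref{th-stable} fails for $\alpha=1$. We do not know whether it holds for
strictly stable limits with $\alpha<1$.}
\end{example}

\appendix
\section{Three auxiliary lemmas}

\begin{lemma}\label{lem-sym}
If $X'$ is an independent copy of $X$ and $0<\theta<1/4$, then
$\rho_{2\theta}(X-X')\le4\rho_\theta(X)$.
\end{lemma}

\noindent{\bf Proof:} Let $r=\rho_\theta(X)$, and let $F$ be $1$-Lipschitz.
The function $g(x)=\med F(x-X')$ is $1$-Lipschitz, so
$P(|g(X)-\med g(X)|>r)\le\theta$. Conditioning on $X$ gives
$P(|F(X-X')-g(X)|>r)\le\theta$. Hence $F(X-X')$ lies within $2r$ of a constant
with probability at least $1-2\theta>1/2$. Apply (\ref{median}). $\Box$

\begin{lemma}\label{lem-stat}
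Let $X$ be a stationary random vector in $\bR^T$ with
$P(\|X-c\|\le M)\ge3/4$. Then $\|c-\gamma\|\le2^{d+2}M$ for a vector $\gamma$
with equal coordinates.
\end{lemma}

\noindent{\bf Proof:} We may assume that $T=\prod_k\{0,\ldots,n_k-1\}$. Let
$T'=\prod_k\{0,\ldots,\lceil n_k/2\rceil-1\}$, so that $T'+T'\subset T$.
Whenever $T'+h\subset T$, put $c^h=(c_{i+h})_{i\in T'}$. By stationarity,
$P(\|X_{T'}-c^h\|\le M)\ge3/4$. Hence $\|c^h-c^{h'}\|\le2M$ for any two such
shifts.

Let $\bar c$ be the average of $c^h$ over $h\in T'$, and let every coordinate
of $\gamma$ be equal to $c(T')/|T'|$. For $i\in T'$, we have
$\bar c_i=c^i(T')/|T'|$, so $|\bar c_i-\gamma_i|\le2M/|T'|$. Therefore, for
every shift $h$ with $T'+h\subset T$,
$$\|c^h-\gamma_{T'}\|\le\|c^h-\bar c\|+|\bar c-\gamma_{T'}|_1\le4M .$$
The box $T$ is a disjoint union of at most $2^d$ boxes, each contained in one
of these translates $T'+h$. The triangle inequality completes the proof.
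$\Box$

\begin{lemma}\label{lem-indep}
Let $V_1,\ldots,V_N$ be integrable and associated, and let
$V_1^*,\ldots,V_N^*$ be independent with the same marginal laws. If
$\sum_jV_j$ and $\sum_jV_j^*$ have the same law, then $V_1,\ldots,V_N$ are
independent.
\end{lemma}

\noindent{\bf Proof:} Let $\varphi(x)=\sqrt{1+x^2}$, so that $\varphi''>0$ and
$\int\varphi''=2$. Let $(V,W)$ be an integrable associated pair, and let
$(V',W')$ be an independent copy. Put
$h(u,v)={\rm Cov}(1_{\{V>u\}},1_{\{W>v\}})\ge0$. For $a\in\bR$, we have
Hoeffding's identity
\begin{equation}\label{hoeffding}
E\varphi(a+V+W)-E\varphi(a+V'+W)=\iint h(u,v)\varphi''(a+u+v)\,du\,dv .
\end{equation}
It is obtained by taking the expectation of
$$\iint(1_{\{V>u\}}-1_{\{V'>u\}})(1_{\{W>v\}}-1_{\{W'>v\}})
\varphi''(a+u+v)\,du\,dv .$$
Fubini's theorem applies, since the integral of the absolute value is at most
$2|V-V'|$.

Take $(V_j^*)$ independent of $(V_j)$, and replace $V_1,V_2,\ldots$ by
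$V_1^*,V_2^*,\ldots$ in turn. By (\ref{hoeffding}), applied conditionally on
the variables already replaced, no step increases the expected value of
$\varphi$ at the sum. The total change is zero, so the first step makes no
change. Thus $h=0$ for $V=V_1$ and $W=\sum_{j\ge2}V_j$, first almost
everywhere and then everywhere by right-continuity. So $V_1$ and $W$ are
independent, and for every $u$,
$$0={\rm Cov}(1_{\{V_1>u\}},W)=
\sum_{j\ge2}\int{\rm Cov}(1_{\{V_1>u\}},1_{\{V_j>v\}})\,dv .$$
All the integrands are non-negative, so $V_1$ is independent of each $V_j$,
$j\ge2$. The order of the variables was arbitrary, so they are pairwise
independent. The variables $\arctan V_j$ are then bounded, associated and
uncorrelated. Such variables are independent, by Newman's inequality for
characteristic functions (Theorem 1 of \cite{NW81}). $\Box$

\end{document}
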